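\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GW}{GW}

\title[Arithmetic inflection via residues and homogeneity]{Arithmetic inflection of hyperelliptic curves via residues and homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pl\"ucker's count of the inflection points of a linear series has a refinement with values in the Grothendieck--Witt group of the base field. Cotterill, Darago and Han computed it, along with its local indices, for multiples of the $g^1_2$ on a hyperelliptic curve. We give a short proof of their formulae. The global formula follows from the residue theorem and Riemann--Roch, and the local formulae follow from two gradings on a single determinant. We also correct two signs.
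\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Inflection over an arbitrary field}
The inflection points of a linear series on a curve are the zeroes of its Wronskian, which is a section of a line bundle. Pl\"ucker's formula gives the degree of that bundle. When the bundle is relatively oriented, Kass and Wickelgren \cite{KW} attach to each zero a {\it local Euler index} in the Grothendieck--Witt group $\GW(F)$ of the base field. The sum of these indices is the {\it arithmetic inflection class} of the series. For multiples of the hyperelliptic pencil, the class and the indices were determined by Cotterill, Darago and Han \cite{CDH}. Our aim is to simplify the proof of their result.

\subsection{The formulae for hyperelliptic curves}
Let $F$ be any field of characteristic different from $2$. Let $X$ be the smooth projective model of $y^2=f(x)$, where $f\in F[x]$ is separable of degree $2g+1\geq 3$ with leading coefficient $\al$. The ramification locus $R_\pi$ of the projection $\pi$ to the $x$-line consists of the points $(\ga,0)$ with $f(\ga)=0$, and one point $\infty_X$ at infinity. Near $\infty_X$ we use the functions $z=1/x$ and $v=y/x^{g+1}$.

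\medskip
Fix $\ell\geq 1$, let $L=\mc{O}(2\ell\infty_X)$, and set
\[
e=\min(\ell,g),\qquad m=\ell-e,\qquad n=\ell+m+1=2m+e+1,\qquad N=\binom{e+1}{2}.
\]
Then $n=h^0(L)$, and an ordered basis of $H^0(L)$ is
\[
\la=(1,\,y,\,x,\,xy,\,\dots,\,x^{m-1},\,x^{m-1}y;\ x^m,\,x^{m+1},\,\dots,\,x^{\ell}).
\]
Write $D^i_t$ for the $i$th Hasse derivative with respect to $t$, and $w_t(\la)=\det(D^i_t\la_j)_{0\leq i,j<n}$. These determinants define the {\it Hasse Wronskian} $w(\la)$, a section of $\mc{E}=L^{\otimes n}\otimes K_X^{\otimes\binom n2}$; see \S\ref{subsec:hasse}. A {\it relative orientation} of $\mc{E}$ is an isomorphism $\mc{E}\otimes K_X\cong\mc{L}^{\otimes 2}$. If $n\equiv 2\pmod 4$, then $n$ and $\binom n2+1$ are even, and halving these exponents gives the {\it standard} orientation, which is the one used in \cite{CDH}.

\medskip
Finally, put
\[
\Delta=\det\left(\binom{m+j}{2j-i}\right)_{0\leq i,j\leq e}
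\qquad\text{and}\qquad
\Phi(\nu,c)=\begin{cases}\frac{\nu}{2}\cdot\mb{H}&\text{if $\nu$ is even}\\[3pt] \frac{\nu-1}{2}\cdot\mb{H}+\langle c\rangle&\text{if $\nu$ is odd,}\end{cases}
\]
where $\mb{H}=\langle 1\rangle+\langle -1\rangle$. For $\ell>g$, the integer $\Delta$ is the Gessel--Viennot determinant $\det M(\ell,g)$ of \cite{CDH}. For $\ell\leq g$ the matrix is unitriangular, so $\Delta=1$.

\begin{thm}\label{thm:main}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] The bundle $\mc{E}$ is relatively orientable. If $|L|$ has finitely many inflection points, then for every relative orientation
\[
\sum_p\ind_p w(\la)=\frac{\ga_{\mb{C}}}{2}\cdot\mb{H},\qquad\text{where}\quad
\ga_{\mb{C}}=\begin{cases}\ell(\ell+1)(g+1)&\text{if }\ell\leq g\\ g(2\ell-g+1)^2&\text{if }\ell>g.\end{cases}
\]
\item[(ii)] In the local rings of $(\ga,0)\in R_\pi$ and of $\infty_X$, respectively,
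\begin{align*}
w_y(\la)&\equiv\Delta\,(D^1_yx)^N(D^2_yx)^{\ell m}\pmod{y^{N+1}},\\
w_v(z^\ell\la)&\equiv(-1)^{N+\ell m}\Delta\,(D^1_vz)^N(D^2_vz)^{\ell m}\pmod{v^{N+1}}.
\end{align*}
If $\Delta\neq 0$ in $F$, the right-hand sides vanish to order exactly $N$. If $\ell\leq g$, both congruences are equalities, and $w_t(\la)=(dx/dt)^N$ for every local coordinate $t$.
\item[(iii)] Suppose that $n\equiv 2\pmod 4$ and $\Delta\neq 0$ in $F$. For the standard orientation,
\[
\ind_{(\ga,0)}w(\la)=\Tr_{F(\ga)/F}\Phi\bigl(N,2\Delta f'(\ga)\bigr)
\qquad\text{and}\qquad
\ind_{\infty_X}w(\la)=\Phi(N,-2\Delta\al).
\]
\end{enumerate}
\end{thm}

Part (i) is \cite[Cor.~2.7]{CDH}. Parts (ii) and (iii) comprise \cite[Thms.~3.3--3.5 and 3.7--3.11]{CDH}; the condition $n\equiv 2\pmod 4$ is their condition that $\ell\equiv 1\pmod 4$ when $\ell\leq g$, and $2\ell-g\equiv 1\pmod 4$ when $\ell>g$. Their formula for the indices away from $R_\pi$ is recovered in Proposition~\ref{prop:away}. For some $\ell$, our signs at $\infty_X$ and away from $R_\pi$ differ from the printed ones; \S\ref{subsec:signs} explains why the changes are necessary. We do not need $F$ to be perfect.

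\subsection{Earlier proofs of the global formula}
The proof of (i) in \cite{CDH} follows Srinivasan and Wickelgren \cite{SW}, who adapt an argument of Levine. It uses residue maps in Milnor--Witt $K$-theory, together with the theorem of Bachmann and Wickelgren \cite[Thm.~1.1]{BW} that the sum of the indices is independent of the section. That theorem also implies (i) directly. It is proved using coherent duality and a spectral sequence for the Koszul complex. In the Witt group, (i) may also be viewed as a rank-one case of the reciprocity law of Geyer, Harder, Knebusch and Scharlau \cite{GHKS}.

\medskip
We invoke none of these results. Instead we exhibit a totally isotropic subspace of half the dimension, which is an elementary counterpart of the Koszul argument. The idea of obtaining such a subspace from global sections and the residue theorem is classical; it appears in Mumford's work on theta characteristics \cite{Mu}. The description of local indices by residues is also well known \cite{SS,KW3,BW}, and we include its short proof in one variable. Because residues do not depend on coordinates, it makes the toric charts, generic projections and Nisnevich coordinate changes of \cite{CDH} unnecessary.

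\subsection{Earlier proofs of the local formulae}
Part (ii) is the hardest step of \cite{CDH}. There it is proved by expanding the Wronskian matrix with Fa\`a di Bruno's formula, reducing its columns, analyzing the partitions that index each entry, and evaluating a tropical permanent. The sequel \cite[Thm.~1.1]{CDGHS} adds a quick computation of the leading coefficient as a Vandermonde determinant, following Eisenbud and Harris \cite{EH}. It still reaches the Gessel--Viennot matrices through Fa\`a di Bruno's formula and partitions, and it does not go on to calculate Euler indices. In the language of Cantor's division polynomials, de Jong \cite{dJ} had earlier found the corresponding values at the branch points, up to sign, using Hankel determinants of Catalan numbers.

\medskip
Our columns \eqref{eq:columns} are generating series for the reduced columns of \cite{CDH}. The simplification comes from noticing that their determinant is homogeneous for two gradings. These single out one monomial, and one substitution gives its coefficient $\Delta$. The second grading accounts for the observation in \cite{CDH} that all terms of a certain tropical permanent are equal.

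\subsection{Outline}
Section~\ref{sec:residues} treats an arbitrary relatively oriented line bundle on a curve: Lemma~\ref{lem:local} computes its local indices, and Theorem~\ref{thm:global} computes their sum. Section~\ref{sec:wronskians} contains the homogeneity argument (Proposition~\ref{prop:universal}) and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:complements} is not needed for that proof. It removes the congruence hypothesis from (iii) and compares signs with \cite{CDH}.

\subsection{Conventions}
Curves are smooth, projective and geometrically connected, and points are closed. An {\it \'etale coordinate} at $p$ is a function $t\in\mc{O}_p$ whose differential does not vanish at $p$. It is a {\it Nisnevich coordinate} if moreover $t(p)$ generates the residue field $k(p)$ over $F$. The map $\Tr_{k/F}:\GW(k)\to\GW(F)$ composes a bilinear form with the field trace.

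\section{Euler indices on a curve as residue pairings}\label{sec:residues}

Throughout this section $C$ is any curve over $F$, and $\mc{E}$ is any line bundle on $C$ with a relative orientation $\mc{E}\otimes K_C\cong\mc{L}^{\otimes 2}$. We fix a nonzero section $\sigma$ of $\mc{E}$, with zero divisor $Z$.

\subsection{Residues and isotropic subspaces}
Besides Riemann--Roch, we use two standard tools. The first is the $F$-valued residue $\Res_p$ of rational differentials \cite{Ta}. It depends only on the completed local ring at $p$, it vanishes on differentials regular at $p$, and the residues of any rational differential sum to zero. If $k(p)/F$ is separable and $\widehat{\mc{O}}_p=k(p)[[\xi]]$, then $\Res_p(\sum c_i\xi^i\,d\xi)$ is the field trace of $c_{-1}$.

\medskip
The second is the following fact \cite[Ch.~I]{Lam}. If $\Lambda$ is a totally isotropic subspace of a nondegenerate symmetric bilinear space $V$ in characteristic different from $2$, then
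\begin{equation}\label{eq:isotropic}
[V]=(\dim\Lambda)\cdot\mb{H}+[\Lambda^\perp/\Lambda].
\end{equation}

\subsection{Local indices}
We recall the definition of the index at a point $p\in Z$ from \cite[\S 4]{KW}. Choose a Nisnevich coordinate $t$ and a local generator $\varepsilon$ of $\mc{L}$ at $p$, and define $s\in\mc{O}_p$ by
\begin{equation}\label{eq:s}
\sigma\otimes dt=s\,\varepsilon^{2}.
\end{equation}
Choose $G\in F[t]$ with $\mathrm{ord}_p(G-s)\geq 2\,\mathrm{ord}_p(s)$. Then $A_p=\mc{O}_p/(s)$ is a local factor of $A=F[t]/(G)$. Let $B\in A\otimes_FA$ be the class of $(G(t)-G(t'))/(t-t')$. The {\it Scheja--Storch functional} \cite{SS} is the unique $F$-linear map $\eta_p:A_p\to F$ such that $\eta_p\otimes 1$ sends the image of $B$ in $A_p\otimes A_p$ to $1$. The form $(a,b)\mapsto\eta_p(ab)$ is nondegenerate, and $\ind_p\sigma$ is its class.

\begin{lemma}\label{lem:residue}
The index $\ind_p\sigma$ is the class of the form $\beta_p(a,b)=\Res_p(ab/\sigma)$ on $(\mc{L}|_Z)_p$.
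\end{lemma}

\begin{proof}
For $a\in A$, let $\eta(a)$ be the sum of the residues of $a\,dt/G$ on $\mb{A}^1$. This is the coefficient of $t^{-1}$ in the expansion of $a/G$ at infinity. If $G$ has leading term $ct^d$, then $\eta(t^i)=0$ for $i<d-1$ and $\eta(t^{d-1})=1/c$. As a polynomial in $t$, $B$ has leading term $ct^{d-1}$. Hence $(\eta\otimes 1)B=1$.

Since $(t-t')B=0$, we have $(a\otimes 1)B=(1\otimes a)B$ for all $a\in A$. For the idempotent $a$ defining $A_p$, this gives $(\eta\otimes 1)((a\otimes a)B)=a$. So $\eta_p$ is the restriction of $\eta$ to $A_p$. Now $t$ identifies the completed local rings of $C$ and $\mb{A}^1$ at $p$ and its image, and $1/G-1/s$ is regular at $p$. Therefore $\eta_p(ab)=\Res_p(ab\,dt/s)=\beta_p(a\varepsilon,b\varepsilon)$.
\end{proof}

No coordinate appears in $\beta_p$, so we may evaluate it in any coordinate we like.

\begin{lemma}\label{lem:local}
Suppose that $k(p)/F$ is separable. Let $t$ be any \'etale coordinate at $p$, and put $\xi=t-t(p)$, so that $\widehat{\mc{O}}_p=k(p)[[\xi]]$. If the function $s$ defined by \eqref{eq:s} has lowest term $c\,\xi^\nu$, then
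\[
\ind_p\sigma=\Tr_{k(p)/F}\Phi(\nu,c).
\]
\end{lemma}

\begin{proof}
The form $\beta_p$ is the trace of the form on $k(p)[\xi]/(\xi^\nu)$ that sends $(a,b)$ to the coefficient of $\xi^{-1}$ in $ab/s$. Its value on $(\xi^i,\xi^j)$ is $0$ if $i+j\geq\nu$ and $1/c$ if $i+j=\nu-1$. So it is nondegenerate, and the $\xi^i$ with $i\geq\nu/2$ span a totally isotropic subspace $\Lambda$ of dimension $\lfloor\nu/2\rfloor$. If $\nu$ is even, then $\Lambda^\perp=\Lambda$. If $\nu$ is odd, then $\Lambda^\perp/\Lambda$ is spanned by $\xi^{(\nu-1)/2}$ and has class $\langle 1/c\rangle=\langle c\rangle$. Now apply \eqref{eq:isotropic}.
\end{proof}

\subsection{The global Euler class}
The following statement is \cite[Thm.~2.6]{CDH}.

\begin{thm}\label{thm:global}
We have $\sum_{p\in Z}\ind_p\sigma=\frac12\deg\mc{E}\cdot\mb{H}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:residue}, the sum is the class of the nondegenerate form $\sum_p\beta_p$ on $H^0(\mc{L}|_Z)$, a space of dimension $\deg\mc{E}$. Let $\Lambda$ be the image of $H^0(\mc{L})$ in this space. For $a,b\in H^0(\mc{L})$, the differential $ab/\sigma$ has no poles outside $Z$, so $\Lambda$ is totally isotropic by the residue theorem. Since $\mc{L}(-Z)\cong K_C\otimes\mc{L}^{-1}$, Riemann--Roch gives
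\[
\dim\Lambda=h^0(\mc{L})-h^0(K_C\otimes\mc{L}^{-1})=\deg\mc{L}-\tfrac12\deg K_C=\tfrac12\deg\mc{E}.
\]
Thus $\Lambda^\perp=\Lambda$, and \eqref{eq:isotropic} finishes the proof.
\end{proof}

\section{Arithmetic inflection formulae}\label{sec:wronskians}

We return to the hyperelliptic curve $X$ and the notation of the introduction.

\subsection{Hasse Wronskians}\label{subsec:hasse}
Let $t\in F(X)$ satisfy $dt\neq 0$. As $F(X)/F(t)$ is separable, there is a unique $F$-algebra map $\tau_t:F(X)\to F(X)[[T]]$ that is the identity modulo $T$ and sends $t$ to $t+T$. The Hasse derivatives are its coefficients:
\[
\tau_t(\varphi)=\sum_{i\geq 0}(D^i_t\varphi)\,T^i.
\]
They preserve $\mc{O}_p$ whenever $t$ is an \'etale coordinate at $p$. Thus $w_t(\la)$ is the determinant of the $n$ vectors $\tau_t(\la_j)$ in $F(X)[T]/(T^n)$.

\medskip
Multiplying $\la$ by a function $u$ multiplies these vectors by $\tau_t(u)=u+\cdots$. Replacing $t$ by $t'$ substitutes $\tau_{t'}(t)-t=(dt/dt')T+\cdots$ for $T$. Both operations are triangular, which gives the usual rules (cf.\ \cite{SV})
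\[
w_t(u\la)=u^nw_t(\la)\qquad\text{and}\qquad w_{t'}(\la)=(dt/dt')^{\binom n2}w_t(\la).
\]
Hence the expressions $w_t(\la/u)\,u^n\,dt^{\binom n2}$, for \'etale coordinates $t$ and local generators $u$ of $L$, glue to a section $w(\la)$ of $\mc{E}$. We take $u=1$ away from $\infty_X$, and $u=z^{-\ell}$ at $\infty_X$. For the standard orientation, $u^n\,dt^{\binom n2+1}$ is the square of a generator of $\mc{L}$. So in Lemma~\ref{lem:local} we may take
\begin{equation}\label{eq:standard}
s=w_t(\la/u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Both $L$ and $K_X\cong\mc{O}((2g-2)\infty_X)$ are squares, so $\mc{E}$ is relatively orientable. Its degree is $2\ell n+n(n-1)(g-1)=\ga_{\mb{C}}$. The finiteness hypothesis says that $w(\la)\neq 0$, so Theorem~\ref{thm:global} applies.
\end{proof}

\subsection{A universal Wronskian}
Let $q=a_1T+a_2T^2+\cdots$ be a power series with indeterminate coefficients. Let $U\in\mb{Z}[a_1,a_2,\dots]$ be the determinant of the $n\times n$ matrix whose columns list the coefficients of $T^0,\dots,T^{n-1}$ in
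\begin{equation}\label{eq:columns}
1,\ T,\ q,\ Tq,\ \dots,\ q^{m-1},\ Tq^{m-1};\quad q^m,\ q^{m+1},\ \dots,\ q^{\ell}.
\end{equation}

\begin{prop}\label{prop:universal}
We have $U\equiv\Delta\,a_1^Na_2^{\ell m}\pmod{a_1^{N+1}}$. If $m=0$, then $U=a_1^N$.
\end{prop}

\begin{proof}
The coefficients of $q^j$ and $Tq^j$ are homogeneous of degree $j$ in the $a_i$. So $U$ is homogeneous of degree
\begin{equation}\label{eq:degree}
\binom{\ell+1}{2}+\binom m2=N+\ell m.
\end{equation}
Next give $T$ weight $1$ and $a_i$ weight $2-i$, so that every term of $q$ has weight $2$. The series \eqref{eq:columns} have weights
\[
(\mu_0,\dots,\mu_{n-1})=(0,1,\dots,2m-1;\ 2m,2m+2,\dots,2m+2e).
\]
The $(i,j)$ entry of the matrix has weight $\mu_j-i$, so $U$ has weight $\sum_j(\mu_j-j)=0+1+\dots+e=N$. In other words, every monomial $\prod a_i^{c_i}$ of $U$ satisfies
\[
c_1=N+c_3+2c_4+3c_5+\cdots.
\]
A monomial that involves some $a_i$ with $i\geq 3$ is therefore divisible by $a_1^{N+1}$. Any other monomial has $c_1=N$, and by \eqref{eq:degree} it is $a_1^Na_2^{\ell m}$.

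The coefficient of this monomial is thus the value of $U$ at $q=T+T^2$. For this $q$, the first $2m$ members of \eqref{eq:columns} are monic polynomials of degrees $0,1,\dots,2m-1$. So the determinant equals that of the lower right block, whose entries are the coefficients
\[
[T^{2m+i}]\,(T+T^2)^{m+j}=\binom{m+j}{m+i-j}=\binom{m+j}{2j-i},\qquad 0\leq i,j\leq e.
\]
This determinant is $\Delta$. Finally, if $m=0$, then $U$ has degree $N$ and $\Delta=1$, so $U=a_1^N$.
\end{proof}

\subsection{Local Euler indices along \texorpdfstring{$R_\pi$}{the ramification locus}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Specialize $a_i$ to $D^i_yx$, so that $\tau_y(x)=x+q$ and $\tau_y(y)=y+T$. Then $\tau_y$ sends $x^j$ to $(x+q)^j$, and $x^jy$ to $(x+q)^j(y+T)$. These differ from $q^j$ and $Tq^j$ by $F(X)$-linear combinations of earlier members of \eqref{eq:columns}. Hence
\[
w_y(\la)=U(D^1_yx,D^2_yx,\dots).
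\]
If $\ell\leq g$, then $y$ does not occur in $\la$. The same argument then works with any $t$ in place of $y$, and gives $w_t(\la)=(dx/dt)^N$.

At $p=(\ga,0)$ we have $f'(\ga)\neq 0$, so $y$ is an \'etale coordinate and every $a_i$ is regular. The coefficients of $T$ and $T^2$ in the equation $(y+T)^2=f(x+q)$ give
\[
2y=f'(x)\,a_1\qquad\text{and}\qquad 1=f'(x)\,a_2+\tfrac12f''(x)\,a_1^2.
\]
So $a_1$ has lowest term $2y/f'(\ga)$, and $a_2(p)=1/f'(\ga)$. Proposition~\ref{prop:universal} now yields the first congruence, and with it the expansion
\begin{equation}\label{eq:finite}
w_y(\la)=2^N\Delta\,f'(\ga)^{-(N+\ell m)}\,y^N+\text{higher terms}.
\end{equation}

The point $\infty_X$ is the origin of the curve $v^2=h(z)$, where $h(z)=z^{2g+2}f(1/z)$ satisfies $h(0)=0$ and $h'(0)=\al$. The argument above applies verbatim to the list $\la'$ obtained by writing $(z,v)$ for $(x,y)$ in $\la$. Now $z^\ell x^j=z^{\ell-j}$, and $z^\ell x^jy=z^{m-1-j}v$ for $0\leq j<m$. So $z^\ell\la$ arises from $\la'$ by reversing the order of its $\ell+1$ powers of $z$ and, separately, of its other $m$ members. By \eqref{eq:degree}, this permutation has sign $(-1)^{N+\ell m}$. This proves the statements at $\infty_X$, and gives
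\begin{equation}\label{eq:infinite}
w_v(z^\ell\la)=2^N\Delta\,(-\al)^{-(N+\ell m)}\,v^N+\text{higher terms}.
\end{equation}
In both cases the order of vanishing is exactly $N$ when $\Delta\neq 0$ in $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Since $f$ is separable, so is the residue field of each point of $R_\pi$. By \eqref{eq:standard}, we may apply Lemma~\ref{lem:local} to \eqref{eq:finite} and \eqref{eq:infinite}. If $N$ is even, then $\Phi(N,c)$ does not depend on $c$ and we are done. Suppose that $N$ is odd. Since $2m+e+1\equiv 2\pmod 4$, the integer $e$ is odd; hence $e\equiv 1\pmod 4$, and $m$ is even. So $N+\ell m$ is odd, and up to squares the two leading coefficients are $2\Delta f'(\ga)$ and $-2\Delta\al$.
\end{proof}

\subsection{Local Euler indices away from \texorpdfstring{$R_\pi$}{the ramification locus}}
Away from $R_\pi$, the function $x$ is an \'etale coordinate. If $\ell\leq g$, then $w_x(\la)=1$, so the inflection divisor is $N\cdot R_\pi$. If $\ell>g$, put
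\[
Q=\det\bigl(D^{\ell+1+i}_x(x^jy)\bigr)_{0\leq i,j<m}.
\]
The inflection polynomial $P_{g,\ell}$ of \cite{CDH} is defined by $Q=(f^{-(\ell+1)}y)^mP_{g,\ell}(x)$. So the next statement gives \cite[Thm.~3.14]{CDH}, with its sign corrected, and it applies whether $\pi$ is split or inert at the point.

\begin{prop}\label{prop:away}
Suppose that $\ell>g$ and $n\equiv 2\pmod 4$. Let $p\notin R_\pi$ be an isolated inflection point with separable residue field, and let $c\,(x-x(p))^\nu$ be the lowest term of $Q$ at $p$. For the standard orientation,
\[
\ind_pw(\la)=\Tr_{k(p)/F}\Phi\bigl(\nu,(-1)^{\ell m-\binom m2}c\bigr).
\]
\end{prop}

\begin{proof}
The permutation that reorders $\la$ as $(1,x,\dots,x^\ell;y,xy,\dots,x^{m-1}y)$ has $\sum_{j<m}(\ell-j)=\ell m-\binom m2$ inversions. After reordering, the first $\ell+1$ columns $(x+T)^j$ are monic of degrees $0,\dots,\ell$ in $T$. Hence $w_x(\la)=(-1)^{\ell m-\binom m2}Q$, and Lemma~\ref{lem:local} applies.
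\end{proof}

\section{Numerology and signs}\label{sec:complements}

\subsection{The hypothesis on \texorpdfstring{$\Delta$}{the determinant}}
Evaluate $U$ at $q=(1+T)^2-1$. By the proof of Proposition~\ref{prop:universal}, the value is $2^N\Delta$. On the other hand, unitriangular column operations turn \eqref{eq:columns} into the list of powers $(1+T)^{\mu_j}$. Therefore
\[
2^N\Delta=\det\left(\binom{\mu_j}{i}\right)_{0\leq i,j<n}=\prod_{i<j}\frac{\mu_j-\mu_i}{j-i}.
\]
This is the Vandermonde determinant that appears in \cite{CDGHS}. Since $0\leq\mu_j\leq 2\ell$, it shows that $\Delta\neq 0$ in $F$ whenever the characteristic is zero or exceeds $2\ell$; compare \cite{dJ}.

\subsection{The congruence hypothesis}
It is asked in \cite[Rmk.~2.9]{CDH} whether the condition $n\equiv 2\pmod 4$ can be avoided in a natural way. Use $\omega=dx/(2y)$ to identify $K_X$ with $\mc{O}((2g-2)\infty_X)$, and put $b=\binom n2+1$. Then $\mc{E}\otimes K_X$ becomes the square of $\mc{O}((\ell n+(g-1)b)\infty_X)$. This orients $\mc{E}$ for every $n$, and it is the standard orientation when $n\equiv 2\pmod 4$.

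\begin{prop}
Let $\ell\geq 1$ be arbitrary, and suppose that $\Delta\neq 0$ in $F$. Put $\delta_p=f'(\ga)$ for $p=(\ga,0)$, and $\delta_p=-\al$ for $p=\infty_X$. For the orientation just described and every $p\in R_\pi$,
\[
\ind_pw(\la)=\Tr_{k(p)/F}\Phi\bigl(N,\,2\Delta\,\delta_p^{\,1+m(\ell+1)}\bigr).
\]
\end{prop}

\begin{proof}
The order of vanishing is $N$, so we may assume that $N$ is odd. Then $b\equiv m\pmod 2$, because $\binom n2=m(2m-1)+2m(e+1)+N$. The function $s$ of \eqref{eq:s} equals $w_t(\la)(dt/\omega)^b$ times the square of a rational function.

At $(\ga,0)$ we have $dy/\omega=f'(x)$. At $\infty_X$ we have $dv/\omega=-h'(z)z^{1-g}$ and $w_v(\la)=z^{-\ell n}w_v(z^\ell\la)$. The resulting power of $z$ is a square, because $\ell n+(g-1)b\equiv m(\ell+g-1)\equiv m(m-1)\equiv 0\pmod 2$. So in both cases the leading coefficient in \eqref{eq:finite} or \eqref{eq:infinite} is multiplied by $\delta_p^m$, up to squares. Now apply Lemma~\ref{lem:local}.
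\end{proof}

\subsection{Two signs, and a check over \texorpdfstring{$\mb{R}$}{R}}\label{subsec:signs}
For $\ell>g$, the sign at infinity is first found in \cite{CDH} to be $(-1)^{\lfloor(\ell+1)/2\rfloor+\lfloor m/2\rfloor}$, which agrees with ours. It is then rewritten as $(-1)^{1+\binom m2}$, and this step is valid only for $\ell\equiv 1,2\pmod 4$. The index in \cite[Thm.~3.11]{CDH} is affected when $\ell\equiv 3$ and $g\equiv 1\pmod 4$.

\medskip
For example, take $y^2=x^3+x$ over $\mb{R}$ and $\ell=3$, so that $N=1$ and $\Delta=3$. The inflection points are the $6$-torsion points, and all of them are simple. Six lie on the circle $X(\mb{R})$. The index at each of these records the direction in which $w(\la)\otimes\omega$ changes sign, so the indices alternate around the circle. The points $(0,0)$ and $\infty_X$ are three steps apart, and must have opposite signs. Theorem~\ref{thm:main} gives $\langle 6\rangle$ and $\langle -6\rangle$, whereas the printed formulae give $\langle 6\rangle$ at both.

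\medskip
Away from $R_\pi$, the sign of the permutation in Proposition~\ref{prop:away} is given in \cite[Thm.~3.14]{CDH} as $(-1)^{\binom{m+1}{2}}$. This differs from our count of inversions by the factor $(-1)^{m(\ell+1)}$. For instance, when $(g,\ell)=(3,4)$ the permutation moves $y$ past $x,x^2,x^3,x^4$, so it is even.

\end{document}
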